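\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf All-Loop Singularities of the Anomalous Dimension\\[2mm] of Twist-Two Operators}\\[10mm]
\textbf{Abstract}
\end{center}

\noindent We derive from the quantum spectral curve the all-loop structure of the poles of the twist-two anomalous dimension of planar $\mathcal N=4$ SYM theory at every integer spin $M\le-2$. For even $M$ we prove two conjectures of Velizhanin, the generalised double-logarithmic equation and the single-logarithmic behaviour of the reciprocity function. For odd $M$ we show that each tower of poles sums to a rational function, which is fixed by finitely many loops. Together with the five-loop result, this gives the three highest orders of the singularity at any number of loops. Ten coefficients of the expansion in harmonic sums follow in closed form, at eight loops and beyond.

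\section{Introduction and Summary}

The high-energy behaviour of a gauge theory is encoded in the poles which the anomalous dimension $\gamma(M)$ of twist-two operators develops at negative integer spin $M$. In $\mathcal N=4$ SYM theory the pole at $M=-1$ is governed by the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation \cite{BFKL}, and the pole at $M=-2$ by the double-logarithmic asymptotics of amplitudes \cite{KL}. Both equations constrain every loop order. This has made them the main tests of integrability for short operators.

The planar anomalous dimension was obtained at three loops in \cite{KLOV}. At four loops the asymptotic Bethe ansatz (ABA) contradicts the BFKL equation \cite{KLRSV}, and wrapping removes the contradiction \cite{BJL}. \L ukowski, Rej and Velizhanin found the five-loop result \cite{LRV}. The quantum spectral curve (QSC) \cite{QSC} and its perturbative solution \cite{MV} later allowed the reconstruction of six \cite{six} and seven loops \cite{seven}. An algorithm for arbitrary integer spin was proposed in \cite{Oni}. To our knowledge seven loops is the highest order known for general $M$.

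The BFKL equation has been derived from the QSC \cite{AGK,NNLO}, but the other poles are less well understood. For even $M$, Velizhanin \cite{Vel} extracted two all-loop conjectures from the five-loop result, following work of Lipatov and Onishchenko (see \cite{KLRSV,Vel}). The one concerning $M=-2$ has been tested to seven loops \cite{seven,Vel2}. Equations of this kind are expected when a Regge trajectory meets its shadow \cite{det,MMS}. For odd $M\le-3$ the three-loop poles were listed in \cite{KLRSV}, where predicting the next order was left open. We know of no later prediction.

In this article we treat all these points. Put
\begin{equation}
M=-r+\omega\,,\qquad \nu=\omega+\tfrac12\gamma\,,\qquad h_a=S_a(r-1)\,.
\end{equation}
The results are simplest for the inverse function $g^2(\gamma,\nu)$. For \textit{even} $r$ we find
\begin{equation}\label{even}
g^2=-\tfrac18\,\gamma\,\nu\;U(\gamma,\nu)\,,\qquad U(0,0)=1\,,
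\end{equation}
where $U$ is a power series in both variables. For $r=2$ it depends only on $\omega$ and $\gamma\nu$. These two statements are the conjectures of \cite{Vel}. For \textit{odd} $r\ge3$ we find
\begin{equation}\label{odd}
g^2=-\tfrac18\,\gamma\,\omega\Big(1+\sum_{k\ge1}U_k\Big)\,,
\end{equation}
where $\nu^{2k-1}U_k$ is a homogeneous polynomial of degree $3k-1$ in $\gamma$ and $\nu$. The coefficients $u_k$ of its highest power of $\gamma$ are given by
\begin{equation}\label{top}
\sum_{k\ge1}u_k\frac{\gamma^{3k-1}}{\nu^{2k-1}}=\frac2\gamma\Big(\sqrt{\nu^2-\tfrac12h_1\gamma^3}-\nu\Big)\,.
\end{equation}
Thus $U_k$ is fixed by $3k-1$ loops, and five loops are just enough for $U_2$. With $x=4g^2/\omega^2$, the outcome for odd $r$ is
\begin{align}\label{resummed}
\gamma={}&-\frac{8g^2}{\omega}+8g^2h_1\Big(1-\frac{2x^2}{1-x}\Big)
+8g^2\omega\Big[\zeta(2)+h_2(1-x-2x^2)\nonumber\\
&-h_{-2}\frac{x^2}{1-x}+h_1^2\,\frac{x^2(2+x-9x^2+4x^3)}{(1-x)^3}\Big]+\Op(\omega^4)\,,
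\end{align}
where the error is estimated at fixed $x$. At $\ell\ge4$ loops this reads
\begin{equation}\label{oddpoles}
\frac{\gamma_{2\ell}}{4^\ell}=-\frac{4h_1}{\omega^{2\ell-2}}
+\frac{2\big(7-(\ell-4)^2\big)h_1^2-2h_{-2}}{\omega^{2\ell-3}}+\Op(\omega^{4-2\ell})\,.
\end{equation}
The two parities of $r$ together determine ten coefficients of $\gamma_{2\ell}(M)$ in the canonical basis of harmonic sums. At eight loops,
\begin{align}\label{eight}
\frac{\gamma_{16}}{4^8}={}&429\,(S_{15}+S_{-15})-3430\,S_{1,14}-3434\,S_{1,-14}+22194\,S_{1,1,13}+22158\,S_{1,1,-13}\nonumber\\
&-12811\,S_{2,13}-12797\,S_{2,-13}-791\,S_{-2,13}-793\,S_{-2,-13}+\ldots\,.
\end{align}

The derivation includes all wrapping effects. Its starting point is the QSC at non-integer spin and its weak-coupling solution, in the form stated in section \ref{sec:qsc}. All expansions are formal power series. The principle of maximal transcendentality is used at higher loops only to pass from the poles to harmonic sums, as in \eqref{eight}. We do not obtain the complete eight-loop anomalous dimension.

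Sections \ref{sec:structure} and \ref{sec:weak} collect the notation and the perturbative data, and section \ref{sec:qsc} sets up the spectral curve. We derive \eqref{even} in section \ref{sec:even}, and \eqref{odd} and \eqref{top} in section \ref{sec:odd}. Section \ref{sec:final} contains the explicit results and their checks. Two technical steps are placed in the appendices.

\section{The structure of the anomalous dimension}\label{sec:structure}

The operator ${\rm Tr}\,(\mathcal Z\mathcal D^M\mathcal Z)+\ldots$ has dimension $2+M+\gamma$, where $\gamma=\sum_\ell\gamma_{2\ell}\,g^{2\ell}$, $g^2=\lambda/16\pi^2$ and $\gamma_2=8S_1(M)$. At all known orders $\gamma_{2\ell}$ has weight $2\ell-1$. It is built from zeta values and the sums
\begin{equation}
S_{a,b,\ldots}(M)=\sum_{j=1}^M\frac{({\rm sgn}\,a)^j}{j^{|a|}}\,S_{b,\ldots}(j)\,,
\end{equation}
with no index equal to $-1$. We always continue in $M$ from even values \cite{KV}. The reciprocity function \cite{DM,BK} is defined by
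\begin{equation}
\gamma=\mathcal P(N)\,,\qquad N=M+\tfrac12\gamma=-r+\nu\,.
\end{equation}

Since $\gamma_2\neq0$, we may trade $(g^2,\omega)$ for $(\gamma,\nu)$. Every quantity then becomes a power series in $\gamma$ whose coefficients are Laurent series in $\nu$. The first $\ell$ coefficients of $g^2$ carry the same information as the first $\ell$ loops.

\section{Weak-coupling constraints}\label{sec:weak}

The poles of a harmonic sum follow from applying its defining recursion $r$ times, starting at the argument $\omega$. Let $\epsilon=(-1)^{r-1}$, and let $\epsilon_a=-1$ for $a>0$ and $\epsilon_a=\epsilon$ for $a<0$. We keep the three most singular orders allowed by the weight and drop terms with $\zeta(2)$. Then
\begin{gather}
S_1\simeq-\frac1\omega+h_1+h_2\omega\,,\quad S_2\simeq-\frac1{\omega^2}-h_2\,,\quad
S_{-2}\simeq\frac{\epsilon}{\omega^2}+\epsilon h_{-2}\,,\quad S_a\simeq\frac{\epsilon_a}{\omega^{|a|}}\ \ (|a|>2)\,,\nonumber\\
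S_{1,a}\simeq\epsilon_a\frac{h_1+h_2\omega}{\omega^{|a|}}\ \ (a\ne1)\,,\qquad
S_{1,1,a}\simeq\epsilon_a\frac{h_1^2-h_2}{2\omega^{|a|}}\,,\label{sums}\\
S_{2,a}\simeq-\epsilon_a\frac{h_2}{\omega^{|a|}}\,,\qquad S_{-2,a}\simeq\epsilon\,\epsilon_a\frac{h_{-2}}{\omega^{|a|}}\,.\nonumber
\end{gather}
All other sums of weight at least three do not contribute at this accuracy.

For odd $r$ the first three loops give \cite{KLOV,KLRSV}
\begin{equation}\label{data3}
\gamma_2\simeq-\frac8\omega+8h_1+8h_2\omega\,,\qquad\gamma_4\simeq-\frac{32h_2}{\omega}\,,\qquad
\gamma_6\simeq-\frac{256h_1}{\omega^4}+\frac{128(2h_1^2-2h_2-h_{-2})}{\omega^3}\,.
\end{equation}
Inserting \eqref{sums} into the ABA and wrapping contributions of \cite{KLRSV,BJL,LRV}, we obtain
\begin{align}
\gamma_8^{\rm ABA}&\simeq-\frac{512}{\omega^7}+\frac{1024(3h_1^2+h_2-h_{-2})}{\omega^5}\,,\nonumber\\
\gamma_8^{\rm wrap}&\simeq\frac{512}{\omega^7}-\frac{1024h_1}{\omega^6}+\frac{512(h_1^2-2h_2+h_{-2})}{\omega^5}\,,\nonumber\\
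\gamma_{10}^{\rm ABA}&\simeq-\frac{2048}{\omega^9}+\frac{12288h_1}{\omega^8}-\frac{2048(8h_1^2-5h_2-2h_{-2})}{\omega^7}\,,\label{data5}\\
\gamma_{10}^{\rm wrap}&\simeq\frac{2048}{\omega^9}-\frac{16384h_1}{\omega^8}+\frac{2048(14h_1^2-5h_2-3h_{-2})}{\omega^7}\,.\nonumber
\end{align}
The omitted $\zeta(2)$ terms are the same for all odd $r$. They can therefore be read off at the BFKL point $r=1$, where only the one-loop term $8\zeta(2)\omega$ survives in the total.

\section{The spectral curve at non-integer spin}\label{sec:qsc}

\subsection{The equations}

We use the QSC of \cite{QSC}, continued in spin as in \cite{GLSV,GLS}. Write the spectral parameter as $u=it$, with $t=X-g^2/X$ and $|X|>g$ on the first sheet. The reflection $t\to-t$ acts as $X\to-X$. Continuation through the cut, denoted by a tilde, acts as $X\to-g^2/X$.

The four $\bP$-functions form a vector in a space with basis $e_A,e_B,e_C,e_D$ and symplectic form $\la e_A,e_D\ra=\la e_B,e_C\ra=1$. A constant symplectic transformation brings them to the form
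\begin{equation}
\bP=e_AX+e_B-\frac{\beta_2e_C}{X}+\frac{c\,e_B-\beta_1e_D}{X^2}+\sum_{m\ge3}\frac{\bP_m}{X^m}\,,\qquad\bP(-X)=\Pi\,\bP(X)\,.
\end{equation}
The matrix $\Pi={\rm diag}(-1,1,-1,1)$ reverses the sign of the symplectic form. The charges enter through
\begin{equation}\label{betas}
\beta_1=\tfrac1{24}\gamma(6+\gamma)\big(2-N(N+1)\big)\,,\qquad\beta_2=\tfrac18(2+\gamma)(4+\gamma)N(N+1)\,.
\end{equation}

The functions $Q_{a|i}(u+\frac i2)$ of \cite{QSC} are the solutions $\Psi=(A,B,C,D)$ of
\begin{equation}\label{diff}
\Psi(t-1)=\Psi(t)+\bP\,Q\,,\qquad Q(X)=\la\bP(X),\Psi(t)\ra\,,
\end{equation}
which are analytic in the right half-plane and grow at most like a power. They are regular near $t=0$, and the symplectic product of two of them is constant. We label a solution by its value at $t=0$, so that the fundamental matrix obeys $\bPsi(0)=1$.

A solution is called pure if $Q$ behaves at infinity as $t^s$ times a series in $1/t$. The allowed exponents satisfy
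\begin{equation}\label{indicial}
\frac{3\beta_1}{(s-1)(s+2)}+\frac{\beta_2}{s(s+1)}=1\,.
\end{equation}
They are $s_1=1+\gamma/2$, $s_3=-1-N$, $-1-s_1$ and $-1-s_3$. Let $\Psi_1,\Psi_3$ be the pure solutions with exponents $s_1,s_3$, and let $\cL$ be their span.

We need two properties from \cite{GLS,NNLO}. The first is the gluing condition. With a suitable relative normalisation it reads
\begin{equation}\label{glue}
Q_3(X)=Q_1(g^2/X)\,.
\end{equation}
The second is the $\mathbf Q\omega$-system,
\begin{equation}\label{Qomega}
g^4\tilde\bP=\bPsi\Lambda\bPsi^{-1}\bP\,,\qquad
\Lambda(t)=\Lambda_0+(\lambda_1\sin^2\pi t+\lambda_2\sin2\pi t)\,\sigma+\Lambda_{\rm cut}(t)\,.
\end{equation}
Here $\Lambda$ is $g^4$ times the periodic matrix $\omega_{ij}$. It is a traceless bivector, acting by $(\psi\wedge\psi')\chi=\psi\la\chi,\psi'\ra-\psi'\la\chi,\psi\ra$. The constant $\Lambda_0$ thus has five components, and $\sigma$ is a generator of $\cL\wedge\cL$.

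The term $\Lambda_{\rm cut}$ reproduces the discontinuity of $\omega_{ij}$. Up to a numerical factor it is the polar part of $\bPsi^{-1}\bP\wedge\bPsi^{-1}g^4\tilde\bP$, summed over all integer shifts of $t$. By the polar part of a Laurent series in $X$ we mean what is left after subtracting the power series in $t$ that removes all non-negative powers of $X$.

We take as given the standard weak-coupling solution of these equations, whose $\gamma$ is the continuation of the anomalous dimension from even spin. It is a series in $g^2$ with coefficients meromorphic in $M$, in which $\gamma$, $\Lambda$ and $g^4\tilde\bP$ are $\Op(g^2)$. At leading order $Q_1\propto t$ and $Q_3$ has a simple pole at $t=0$, so that \eqref{glue} makes $\Psi_3$ of order $g^2$ relative to $\Psi_1$.

\subsection{Reflection}

As in \cite{NNLO}, we exploit parity. Put $\check Q=Q(-X)$ and $\check\Psi=\Pi\Psi(-t)$. Then
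\begin{equation}
\bar\Psi(t)\equiv\Pi\Psi(-t-1)=\check\Psi+\bP\check Q
\end{equation}
again solves \eqref{diff}. Hence $\bar\bPsi=\bPsi\,\Theta(t)$, where $\Theta$ is periodic, reverses the symplectic form and obeys $\Theta(t)\Theta(-t)=1$. Its limits $\Theta_\pm$ at $t\to\pm i\infty$ act on pure solutions with eigenvalues $-e^{\mp i\pi s}$. In particular $\la\Psi_1,\Psi_3\ra=0$.

For any two solutions the function
\begin{equation}\label{pair}
\la\Psi',\bar\Psi\ra=\la\Psi',\check\Psi\ra-Q'\check Q
\end{equation}
is periodic, and the first term on the right is regular at $t=0$. If $\Psi$ is pure, integration around a period strip gives the sum rule
\begin{equation}\label{sumrule}
\oint\frac{dt}{2\pi i}\,Q'\check Q=\frac{\sin\pi s}{\pi}\,\la\Psi',\Psi\ra\,.
\end{equation}

\subsection{The expansion point}

Let $n=r-1\ge1$ and $\beta=n(n+1)$. We expand around $\beta_1=g=c=\bP_m=0$, $\beta_2=\beta$. At this point $D$ is constant, and $e_A$ is a constant solution with $Q=0$. For $D=0$ equation \eqref{diff} reduces to the one-loop Baxter equation
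\begin{equation}
(t+1)^2\big(C(t+1)-C(t)\big)-t^2\big(C(t)-C(t-1)\big)=\beta\,C(t)\,.
\end{equation}
Its polynomial solution is $C={}_3F_2(-n,n+1,-t;1,1;1)$. It obeys $C(t-1)=(-1)^nC(-t)$ and $C'(0)=2h_1$.

The corresponding solution of \eqref{diff} is $e_C$. Its $Q$-function $R=t\big(C(t)-C(t-1)\big)/\beta$ has the parity of $n$, and
\begin{equation}\label{R}
R=\frac{2t}{\beta}+\ldots\quad(r\ \text{even})\,,\qquad R=\rho\,t^2+\ldots\,,\quad\rho=\frac{4h_1}{\beta}\quad(r\ \text{odd})\,.
\end{equation}
The solution $e_B$ has $Q=\beta/t+\ldots$. For $r>2$ there is also a solution with
\begin{equation}\label{Qt}
Q=t\,,\qquad B=-\tfrac12t(t+1)\,,\qquad C=\beta\big(t+\tfrac12\big)\,,\qquad D=d\equiv1-\tfrac12\beta\neq0\,.
\end{equation}

All solutions at this point are built from polynomials and the nested sums called $\eta$-functions in \cite{MV}. That class is closed under the summations required by variation of constants. Consequently, \textit{the Taylor coefficients of $\bPsi(t)$ and the matrices $\Theta_\pm$ are power series in $\beta_1$, $\beta_2-\beta$, $g^2$, $c$ and $\bP_m$.} No small denominators arise here, because solutions are fixed by their value at $t=0$ and not by their asymptotics.

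\section{Calculation at even negative spin}\label{sec:even}

\subsection{Regularity}

For even $r$ the exponents $s_1,s_3$ are odd at the expansion point, and the other two are even. The eigenvalues of $\Theta_+$ are therefore $+1$ on $\cL$ and $-1$ on a complementary Lagrangian plane. It follows that $\cL$, and with it $\sigma$, is a power series in the coefficients of $\bP$.

Write $\bP_m=g^{2m-4}\pi_m$. The left-hand side of \eqref{Qomega} becomes
\begin{equation}\label{Y}
Y=-\frac{g^6e_A}{X}+g^4e_B+g^2\beta_2e_CX+(c\,e_B-\beta_1e_D)X^2+\sum_{m\ge3}(-1)^m\pi_mX^m\,.
\end{equation}
We regard $\beta_1,\beta_2$ as given, and $\Lambda_0,\lambda_1,\lambda_2,g^2,c,\pi_m$ as unknown. Each Laurent coefficient of \eqref{Qomega} is a power series in these variables. For $\beta_1=0$ and any $\beta_2$, the equations are solved by setting all unknowns to zero. We now show that their linearisation at the expansion point is injective.

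To linear order $Y=\Op(t)$, while $\bP$ has only a simple pole, so $\Lambda_{\rm cut}=0$. The plane $\cL$ contains $e_C$. It also contains a vector $v$ with $D=1$, because $e_A$ lies in the complementary plane. Add a multiple of $e_A$ to $e_B$ to obtain $w$ with $\la w,v\ra=0$. Then
\begin{equation}
\Lambda=\Lambda_\sigma(t)\,e_C\wedge v+x_1\,e_C\wedge e_A+x_2\,w\wedge v+x_3\,w\wedge e_A+x_4\,(e_C\wedge w+e_A\wedge v)\,,
\end{equation}
where $\Lambda_\sigma$ is a combination of $1$, $\sin^2\pi t$ and $\sin2\pi t$. A term $\psi\wedge\psi'$ contributes $\Psi_\psi Q_{\psi'}-\Psi_{\psi'}Q_\psi$ to $Y$. The $D$-component of \eqref{Qomega} thus says
\begin{equation}\label{Dcomp}
\Lambda_\sigma R+x_2Q_w=\beta_1t^2+\Op(t^4)\,,
\end{equation}
with an even right-hand side. The pole of $Q_w$ forces $x_2=0$. Since $R$ is odd with a simple zero, $\Lambda_\sigma=(\beta\beta_1/4\pi)\sin2\pi t$.

Now put $\beta_1=0$, so that $\Lambda_\sigma=0$. The $B$-component at $t=0$ gives $x_4=0$. The $A$-component gives $x_1R+x_3Q_w=\Op(t^3)$, hence $x_1=x_3=0$. Therefore $Y=0$, and $g^2$, $c$ and $\pi_m$ vanish as well. This proves injectivity.

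The $\pi_m$ enter the right-hand side of \eqref{Qomega} only at nonlinear order, and only finitely many of them enter at each order. We may thus select nine equations for $\Lambda_0,\lambda_1,\lambda_2,g^2,c$, together with the equations defining the $\pi_m$, so that the linearisation is invertible. By the formal implicit function theorem they have a solution in power series of $\beta_1$ and $\beta_2-\beta$, divisible by $\beta_1$. The weak-coupling solution obeys the same equations, and they determine it uniquely order by order in $\gamma$. The two solutions therefore coincide, and
\begin{equation}\label{xi}
g^2=\beta_1\,\xi(\beta_1,\beta_2-\beta)\,,
\end{equation}
with a power series $\xi$.

For $r=2$ equation \eqref{betas} becomes
\begin{equation}
\beta_1=\tfrac1{12}\gamma\nu\big(9-3\omega-\tfrac12\gamma\nu\big)\,,\qquad\beta_2=2-3\omega+\omega^2+\gamma\nu-3\beta_1\,.
\end{equation}
So \eqref{even} holds with $U$ depending only on $\omega$ and $\gamma\nu$. The one-loop pole gives $U(0,0)=1$.

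\subsection{The factor $\nu$}

For $r\ge4$ it remains to show that $\xi$ is divisible by $\nu$. By the one-loop result, $\xi$ has a simple zero in $\nu$ at $\gamma=0$. It therefore vanishes on a formal curve $\nu=\varphi(\gamma)$, to which we restrict all identities. There $g=0$, $\bP$ has at most a double pole, and $Y=\Op(t^2)$. Hence $\Lambda_{\rm cut}=0$, and pairing \eqref{Qomega} with a solution $\psi$ gives
\begin{equation}\label{Ot2}
Q_{\Lambda(t)\psi}=\Op(t^2)\qquad\text{for every }\psi\,.
\end{equation}

We claim that some non-zero solution has $Q=\Op(t^2)$. If $\Lambda_0\psi\ne0$ for some $\psi\in\cL$, then $\Lambda_0\psi$ is such a solution, since $\sigma\psi=0$. Otherwise $\Lambda_0$ is proportional to $\sigma$, and $\Lambda=\Lambda_\sigma(t)\sigma$. By \eqref{Dcomp} we have $\lambda_2\ne0$, so $\Lambda_\sigma$ has at most a simple zero at $t=0$. Then \eqref{Ot2} shows that all $Q$-functions in the two-dimensional space $\cL$ vanish at $t=0$. One of them must vanish to second order, which proves the claim.

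For this solution $\psi$ the product $\bP Q$ is regular, so the periodic vector $\Theta(t)\psi$ has no poles and is constant. Since $\Theta_-=\Theta_+^{-1}$, the matrix $\Theta_+^2$ has the eigenvalue $1$. Its eigenvalues are $e^{\pm i\pi\gamma}$ and $e^{\pm2\pi i\nu}$. Thus $\gamma\nu=0$ on the curve, that is, $\varphi=0$. This completes the derivation of \eqref{even}.

\section{Calculation at odd negative spin}\label{sec:odd}

For odd $r$ the plane $\cL$ is in resonance with its complement and is no longer a regular function of $\bP$. We therefore treat it as an unknown and work with \eqref{glue}.

\subsection{A closed set of equations}

Put $K_{ij}(t)=\la\Psi_i,\check\Psi_j\ra$ for $i,j\in\{1,3\}$. By \eqref{pair}, the differences $K_{ij}-Q_i\check Q_j$ are periodic. They vanish at $\pm i\infty$, since $\Theta_\pm$ preserve $\cL$. By \eqref{glue}, the functions $Q_1\check Q_3$, $Q_3\check Q_1$ and $Q_1\check Q_1+Q_3\check Q_3$ have no cut at the origin. Liouville's theorem then gives
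\begin{equation}\label{K}
K_{13}=Q_1\check Q_3\,,\quad K_{31}=Q_3\check Q_1\,,\quad K_{11}=Q_1\check Q_1+\Omega\,,\quad K_{33}=Q_3\check Q_3-\Omega\,,
\end{equation}
with a single periodic function $\Omega$ that decays at $\pm i\infty$. Its continuation through the cut is $\tilde\Omega=\Omega+Q_1\check Q_1-Q_3\check Q_3$.

Since $\det K=-\Omega\tilde\Omega\ne0$, the vectors $\Psi_i,\check\Psi_i$ form a basis. Pairing with each of them, and using $\la\bP,\check\Psi_i\ra=-\check Q_i$, one verifies
\begin{equation}\label{master}
\tilde\Omega\,\bP=\Psi_3\check Q_3+\check\Psi_3Q_3-\Psi_1\check Q_1-\check\Psi_1Q_1\,.
\end{equation}

These relations use only \eqref{glue} and the plane $\cL$. They survive the replacement $(\Psi_1,\Psi_3)\to(\Psi_1+\eta\Psi_3,\Psi_3+\eta\Psi_1)$, with which we set the $D$-component of $\Psi_3(0)$ to zero. This does not change the leading order in $g$. We then write
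\begin{gather}
\Psi_1(0)=(A_1,B_1,C_1,D_1)\,,\qquad\Psi_3=\alpha\hat\Psi\,,\qquad\hat\Psi(0)=(\hat A,\hat B,1,0)\,,\nonumber\\
Q_1=\sum_mf_mX^m\,,\qquad f_1=1\,,\qquad\hat Q=\sum_m\hat f_mX^m\,,\qquad g^2=\alpha z\,,
\end{gather}
where the last equation defines $z$. The gluing condition becomes
\begin{equation}\label{gluef}
f_0=\alpha\hat f_0\,,\qquad f_{-m}=\alpha g^{2m}\hat f_m\,,\qquad\hat f_{-m}=zg^{2m-2}f_m\qquad(m\ge1)\,.
\end{equation}

Let $F_j$ and $\hat F_j$ be the coefficients of $X^{2j}$ in $Q_1\check Q_1$ and $\hat Q(X)\hat Q(-X)$, and put $E_j=F_j-\alpha^2\hat F_j$. Since $X^{2j}+g^{4j}X^{-2j}$ is a polynomial in $t$, we have
\begin{equation}\label{Omega}
\Omega=\sum_{j\ge1}E_j\,g^{4j}X^{-2j}+\Omega_0(t)\,,\qquad\tilde\Omega=\sum_{j\ge1}E_jX^{2j}+\Omega_0(t)\,.
\end{equation}
Here $\Omega_0$ is the polar part of $\Omega$ summed over all non-zero integer shifts of $t$.

At $t=0$, the relation $\la\Psi_1,\Psi_3\ra=0$ implies $K_{ij}(0)=2(A_iD_j-C_iB_j)$. Evaluating \eqref{K} at $X=g$, we obtain
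\begin{align}
-2\hat B&=\hat F_0+2\sum_{j\ge1}g^{2j}\hat F_j-\Omega_0(0)/\alpha^2\,,\label{eqB}\\
z f_{\rm o}^2&=\alpha\hat f_{\rm e}^2+2C_1\hat B\,,\label{eqz}\\
D_1\hat A&=B_1-C_1\hat B\,,\qquad D_1A_1=\tfrac12K_{11}(0)+C_1B_1\,.\label{eqA}
\end{align}
The quantities $\hat f_{\rm e}$ and $f_{\rm o}$ are defined by $Q_1(\pm g)=\alpha\hat f_{\rm e}\pm gf_{\rm o}$, that is,
\begin{equation}
\hat f_{\rm e}=\hat f_0+\sum_{j\ge1}g^{2j-2}(g^2\hat f_{2j}+zf_{2j})\,,\qquad f_{\rm o}=\sum_{j\ge0}g^{2j}(f_{2j+1}+\alpha\hat f_{2j+1})\,.
\end{equation}

\subsection{Power counting}\label{sec:count}

We count $\gamma\sim\delta^2$ and $\nu\sim\delta^3$. A series is $\Op(\delta^p)$ if it contains only monomials $\nu^i\gamma^j$ with $j\ge0$ and $3i+2j\ge p$. We claim that to all loop orders
\begin{gather}
\alpha=\Op(\delta^{-1})\,,\quad z=\Op(\delta^5)\,,\quad c=\Op(\delta^3)\,,\quad\bP_m=\Op(\delta^{4m-9})\,,\nonumber\\
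B_1,\hat A=\Op(\delta^2)\,,\quad\hat B=\Op(\delta^6)\,,\quad A_1,C_1,D_1=\Op(1)\,.\label{bounds}
\end{gather}
Here we assume \eqref{bounds} and show that the equations return the same bounds. Appendix \ref{app:ind} turns this into an induction on the loop order.

\subsubsection*{The coefficients of the $Q$-functions}
The bounds give $g^2=\Op(\delta^4)$, and $\bP$ differs from its value at the expansion point by $\Op(\delta^2)$. At that point a solution with $B(0)=0$ has $Q$ in the span of $t$ and $R$, while $e_C$ has $Q=R$. Hence all $f_m,\hat f_m$ with $m\ge0$ are $\Op(1)$, and $f_0$, $\hat f_2-\rho$ and $\hat D(t)$ are $\Op(\delta^2)$. The terms of $\hat f_0$ and $\hat f_1$ that are linear in $\gamma$ are computed in appendix \ref{app:poly}, with the result
\begin{equation}\label{f01}
\hat f_0=\Op(\delta^3)\,,\qquad\hat f_1=-\tfrac14\gamma\rho+\Op(\delta^3)\,.
\end{equation}
The variable $\hat A$ does not affect these estimates, because the solution $e_A$ has $Q=\Op(\delta^2)$. With \eqref{gluef} it follows that
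\begin{equation}
E_1=-1-2\alpha\rho f_0+\Op(\delta^2)\,,\qquad E_j=\Op(\delta^{-2})\,,\qquad\Omega_0=\Op(\delta^8)\,.
\end{equation}

\subsubsection*{The polar coefficients of $\bP$}
For $j\ge1$, the coefficient of $X^{-j}$ on the right-hand side of \eqref{master} is $\Op(\alpha g^{2j})=\Op(\delta^{4j-1})$. Indeed, every negative power of $X$, whether it comes from $t$ or from \eqref{gluef}, brings a factor $g^2$. A second factor $\alpha$ is always accompanied by $\hat f_0$ or by a further $g^2$.

On the left-hand side the coefficient of $X^{2-m}$ is $E_1\bP_m$, plus terms $E_j\bP_{m+2j-2}$ with $j\ge2$ and terms containing $\Omega_0$. These respect the bound, so $\bP_m=\Op(\delta^{4m-9})$. For $m=3$ the leading term comes from $Q_3=g^2/X+\ldots$, and
\begin{equation}\label{P3}
\bP_3^C=2\alpha g^2+\Op(\delta^4)\,.
\end{equation}

\subsubsection*{The remaining unknowns}
From $Q=\la\bP,\Psi\ra$ we have
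\begin{equation}
\hat f_{-2}=c+\beta_1\hat A+\Op(\delta^3)\,,\qquad f_{-1}=\beta_2B_1+\Op(\delta^2)\,,\qquad f_1=D_1/d+\Op(\delta^2)\,.
\end{equation}
The error in the first relation consists of terms containing $\bP_m$ or $g^2$. Together with \eqref{gluef} and $f_1=1$, these relations give $c=\Op(\delta^3)$, $B_1=\Op(\delta^2)$ and $D_1=d+\Op(\delta^2)$. The $C$-component of \eqref{master} at order $X$ gives
\begin{equation}\label{C1}
C_1=\tfrac12\beta+\alpha^2\hat f_1+\Op(\delta)\,.
\end{equation}

At $\gamma=0$ the sum rule \eqref{sumrule} with $\Psi'=e_B$ gives $\beta\hat f_0=-\nu+\Op(\nu^2)$. So $\hat f_0/\nu$ is invertible among the series of order $\Op(1)$, and $\alpha=f_0/\hat f_0=\Op(\delta^{-1})$. Equation \eqref{eqB} gives
\begin{equation}\label{hatB}
-2\hat B=\hat f_0^2+\Op(\delta^7)\,.
\end{equation}
Since $\hat f_{\rm e}=\Op(\delta^3)$ and $f_{\rm o}=1+\Op(\delta)$, equation \eqref{eqz} gives $z=\Op(\delta^5)$. Finally, \eqref{eqA} returns the bounds on $\hat A$ and $A_1$.

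\subsection{The leading terms}

We now compute $g^2$ through order $\delta^5$. Put $\varrho=\alpha\rho$. The $D$-component of \eqref{master} at order $X^0$ reads $-\beta_1E_1=-2D_1f_0+\Op(\delta^4)$. As $\beta_1=\frac12\gamma d+\Op(\delta^4)$, this gives
\begin{equation}\label{f0}
f_0=-\tfrac14\gamma\big(1-\tfrac12\gamma\varrho\big)+\Op(\delta^4)\,.
\end{equation}

The $\delta^3$ part of $\hat f_0$ is linear in $\nu$, $c$ and $\bP_3$. It can therefore be computed at $\gamma=g=0$, to first order in these variables. In that approximation the components $B,C$ form a closed system, $\hat B=0$, and $\hat Q$ has no poles by \eqref{gluef}. Then \eqref{pair} shows that $\la\hat\Psi,\bar{\hat\Psi}\ra$ is constant, and evaluation at $t=0$ shows that it vanishes. In a two-dimensional system this means that $\hat\Psi$ is pure. The sum rule with $\Psi'=e_B$ gives $\beta\hat f_0-\rho\,\bP_3^C=-\nu$, so that by \eqref{P3}
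\begin{equation}\label{hatf0}
\beta\hat f_0=-\nu+2g^2\varrho+\Op(\delta^4)\,.
\end{equation}

Multiplying \eqref{eqz} by $\alpha$ and using \eqref{hatB}, we find
\begin{equation}
g^2(1+\alpha\hat f_1)^2=(f_0+g^2\varrho)^2-C_1f_0\hat f_0+\Op(\delta^6)\,.
\end{equation}
At lowest order $g^2=\gamma^2/16$. At the next order we insert \eqref{f01}, \eqref{C1}, \eqref{f0} and \eqref{hatf0}, which gives
\begin{equation}
g^2=\frac{\gamma^2}{16}(1-\gamma\varrho)+\frac\gamma8\Big(\frac{\gamma^2\varrho}{8}-\nu\Big)+\frac{\gamma^3\varrho}{64}+\Op(\delta^6)=-\frac{\gamma\omega}{8}-\frac{\gamma^3\varrho}{32}+\Op(\delta^6)\,.
\end{equation}
The condition $\alpha\hat f_0=f_0$, with $\beta\rho=4h_1$, becomes $\varrho\,(\nu-\frac18\gamma^2\varrho)=h_1\gamma+\Op(\delta^3)$. Taking the root that vanishes at $\gamma=0$, we arrive at
\begin{equation}\label{delta5}
g^2=-\frac{\gamma\omega}{8}+\frac\gamma8\Big(\sqrt{\nu^2-\tfrac12h_1\gamma^3}-\nu\Big)+\Op(\delta^6)\,.
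\end{equation}

\subsection{The factor $\omega$}

Put $\gamma=y\nu$. By \eqref{bounds}, all unknowns become power series in $\nu$ whose coefficients are polynomials in $y$. In particular
\begin{equation}
g^2=-\tfrac1{16}\nu^2y(2-y)+\Op(\nu^3)\,,\qquad\alpha=\tfrac14\beta y+\Op(\nu)\,.
\end{equation}
Thus $g^2$ vanishes on a formal curve $y=2+\Op(\nu)$, on which $\alpha\ne0$ and hence $z=0$.

On this curve $Q_1$ and $Q_3$ are regular at $t=0$, and $\Omega=0$ by \eqref{Omega}. Equation \eqref{master} shows that $\bP$ has at most a double pole. By \eqref{K}, the solutions $\bar\Psi_i$ are orthogonal to $\cL$, so they lie in $\cL$.

The determinant $\vartheta(t)$ of $\Theta(t)$ on $\cL$ is then a polynomial in $\cot\pi t$ with $\vartheta(t)\vartheta(-t)=1$. It must be constant. Its limits at $\pm i\infty$ are $e^{\mp i\pi(s_1+s_3)}=e^{\pm i\pi M}$, and their equality forces $\omega=0$. The curve is therefore exactly $y=2$, and every homogeneous component of $g^2$ is divisible by $\omega$.

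By \eqref{delta5}, for $k\ge1$ the component of degree $k+2$ contains only the monomials $\gamma^j\nu^{k+2-j}$ with $1\le j\le3k+1$. The one with $j=3k+1$ comes from the square root. Dividing by $-\gamma\omega/8$ gives \eqref{odd} and \eqref{top}.

\section{The final result}\label{sec:final}

\subsection{Odd negative spin}

Equation \eqref{top} gives $u_1=-h_1/2$ and $u_2=-h_1^2/16$. The two remaining coefficients of $U_1$ are fixed by $\gamma_2$ and $\gamma_4$ in \eqref{data3}:
\begin{equation}
U_1=h_1\Big(\omega-\frac{\gamma^2}{2\nu}\Big)\,.
\end{equation}
To solve \eqref{odd} at fixed $x$, start from $\gamma=-2x\omega$ and $\nu=(1-x)\omega$. Iteration gives
\begin{equation}\label{iterate}
\gamma=-2x\omega\Big(1-U_1-U_2+U_1^2-2x\omega\,U_1\,\partial_\gamma U_1\Big)+\Op(\omega^4)\,,
\end{equation}
where $\partial_\gamma$ is taken at fixed $\omega$ and the $U_k$ are evaluated at the starting values.

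The first two terms predict that the pole $\omega^{1-2\ell}$ is absent for $\ell\ge2$. They also predict the next pole to be $-4^{\ell+1}h_1/\omega^{2\ell-2}$ for $\ell\ge3$. The values $-256h_1$, $-1024h_1$ and $-4096h_1$ agree with \eqref{data3} and \eqref{data5}. None of these three numbers was used as input, and the last two depend on the wrapping corrections.

The five remaining coefficients of $U_2$ are fixed by the third-order terms in \eqref{data3} and \eqref{data5}:
\begin{align}
U_2={}&h_1^2\Big(\omega^2-\frac{3\gamma^2}{2}+\frac{3\gamma^3}{8\nu}+\frac{9\gamma^4}{16\nu^2}-\frac{\gamma^5}{16\nu^3}\Big)\nonumber\\
&+h_2\Big(\omega^2+\frac{\omega\gamma}{2}-\frac{\gamma^2}{2}\Big)-h_{-2}\frac{\omega\gamma^2}{4\nu}+\zeta(2)\,\omega^2\,.
\end{align}
Inserting this into \eqref{iterate} gives \eqref{resummed} and \eqref{oddpoles}. The first independent test of $U_2$ occurs at six loops, and we have not carried it out. For $r=1$ all $h_a$ vanish, and \eqref{resummed} reduces to the BFKL prediction at this accuracy.

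\subsection{Even negative spin}

Solving \eqref{even} for $\gamma$ shows that $\mathcal P$ is a power series in $\nu$ and $g^2/\nu$. Its $\ell$-loop coefficient thus has a pole of order at most $\ell$ at every even negative argument. For $r=2$, the combination $2\gamma\nu=\gamma(2\omega+\gamma)$ is a power series in $\omega$ and $g^2$. These are equations (4.25) and (3.2) of \cite{Vel}.

The part of $U$ of degree $k$ is fixed by $k+1$ loops. The result of \cite{seven} therefore determines the seven highest poles at every even $r$ and every loop order. The first three loops give
\begin{equation}
U=1+h_1\omega+\big(h_1^2+h_2+\zeta(2)\big)\omega^2+\tfrac12\big(h_2+\zeta(2)-h_1^2\big)\gamma\nu-\tfrac14(h_2+h_{-2})\gamma^2+\ldots\,.
\end{equation}
This is equivalent to equation (3.13) of \cite{KLRSV}, which is now established at all orders. With $\kappa_j=\binom{2j}{j}$, its solution for $\ell\ge2$ is
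\begin{align}\label{evenpoles}
\frac{\gamma_{2\ell}}{4^\ell}={}&-\frac{2\kappa_{\ell-1}}{\ell\,\omega^{2\ell-1}}+\frac{2\kappa_{\ell-1}h_1}{\omega^{2\ell-2}}
+\frac{1}{\omega^{2\ell-3}}\Big[\kappa_{\ell-1}h_2-4(\ell-2)\kappa_{\ell-2}h_1^2\nonumber\\
&-(\kappa_{\ell-1}-2\kappa_{\ell-2})h_{-2}+2(\kappa_{\ell-1}-\kappa_{\ell-2})\zeta(2)\Big]+\Op(\omega^{4-2\ell})\,.
\end{align}
At five loops the first two coefficients are $-28672$ and $143360\,h_1$, in agreement with the result of \cite{LRV}.

\subsection{Harmonic sums at arbitrary loop order}

Suppose that $\gamma_{2\ell}$ has the form described in section \ref{sec:structure}, as it does through seven loops. For an index string $\mathbf a$ of weight $|\mathbf a|$, put $m=2\ell-1-|\mathbf a|$. Write the coefficient of $S_{\mathbf a,\pm m}$ in the canonical basis as $\frac12\,4^\ell(\Sigma_{\mathbf a}\mp\Delta_{\mathbf a})$.

By \eqref{sums}, the poles at even $r$ measure $\Sigma_{\mathbf a}$ and those at odd $r$ measure $\Delta_{\mathbf a}$. The functions $1,h_1,h_1^2,h_2,h_{-2}$ of $r$ are linearly independent for either parity. Comparing with \eqref{evenpoles} and \eqref{oddpoles}, we obtain table \ref{tab}. The case $\ell=8$ is \eqref{eight}.

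\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
sums & $\Sigma_{\mathbf a}$ & $\Delta_{\mathbf a}$\\ \hline
$S_{\pm(2\ell-1)}$ & $2\kappa_{\ell-1}/\ell$ & $0$\\
$S_{1,\pm(2\ell-2)}$ & $-2\kappa_{\ell-1}$ & $-4$\\
$S_{1,1,\pm(2\ell-3)}$ & $8(\ell-2)\kappa_{\ell-2}$ & $28-4(\ell-4)^2$\\
$S_{2,\pm(2\ell-3)}$ & $-\kappa_{\ell-1}-4(\ell-2)\kappa_{\ell-2}$ & $2(\ell-4)^2-18$\\
$S_{-2,\pm(2\ell-3)}$ & $2\kappa_{\ell-2}-\kappa_{\ell-1}$ & $-2$
\end{tabular}
\caption{Coefficients of the $\ell$-loop anomalous dimension for all $\ell\ge4$.}\label{tab}
\end{table}

\appendix

\section{A polynomial solution}\label{app:poly}

Let $n$ be even, let $\nu=g=c=\bP_m=0$, and keep $\gamma$ arbitrary. Take an even polynomial $q$ divisible by $t^2$, and solve $\Psi(t-1)-\Psi(t)=\bP q$ in polynomials.

Under $t\to-1-t$ the components $A,C$ are symmetric, and we choose $B,D$ antisymmetric. Choosing also $A(0)=0$, we have $A=\Op(t^2)$, $B(0)=0$ and $D(0)=\beta_1q''(0)/4$. Then $q_{\rm new}=\la\bP,\Psi\ra$ is an even polynomial. The free constant in $C$ can be chosen so that $q_{\rm new}(0)=0$.

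The linear map $q\mapsto q_{\rm new}$ is triangular on $t^2,t^4,\ldots,t^n$. Its diagonal entries are the left-hand side of \eqref{indicial} at $s=2,4,\ldots,n$. The last entry equals $1$, and for small $\gamma$ the others do not. There is thus a fixed polynomial $q=R+\Op(\gamma)$. It gives a solution of \eqref{diff} with $Q=\Op(t^2)$ and
\begin{equation}
\Psi(0)=e_C+\tfrac12\beta_1\rho\,e_D+\Op(\gamma^2)\,,
\end{equation}
after normalising $C(0)=1$.

By \eqref{Qt}, the solution $e_D$ has $Q=t/d+\Op(t^2)$ at the expansion point. Subtracting it, we see that the solution $e_C$ has $Q(0)=\Op(\gamma^2)$ and $Q'(0)=-\frac14\gamma\rho+\Op(\gamma^2)$. All other variables that affect $\hat Q$ contribute $\Op(\delta^3)$. This proves \eqref{f01}.

\section{The induction step}\label{app:ind}

Section \ref{sec:count} expresses the unknowns as $\mathbf x=\mathcal F(\mathbf x)$, where $\mathcal F$ preserves \eqref{bounds}. At order $\gamma^0$ we have $\alpha=c=\bP_m=B_1=0$ and $Q_1=t$. The solution $\hat\Psi$ is the pure solution of the Baxter equation. It is regular at $\nu=0$, because the two eigenvalues of $\Theta_+$ for that equation are distinct. Hence $\hat f_0$, $\hat f_1$ and $\hat B$ are $\Op(\nu)$. Equations \eqref{eqB}--\eqref{eqA} then give $\hat B,z,\hat A=\Op(\nu^2)$. So \eqref{bounds} holds at this order.

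Assume that it holds below order $\gamma^j$. The coefficient $\mathbf x_j$ of $\gamma^j$ solves a linear equation $\mathbf x_j=\mathbf y_j+J\mathbf x_j$, where $J$ is the linearisation of $\mathcal F$ at $\gamma=0$. Denoting variations by ${\rm d}$, the structure of $J$ is as follows.
\begin{enumerate}
\item Since $\alpha=0$, we have ${\rm d}g^2=z\,{\rm d}\alpha=\Op(\nu^2)\,{\rm d}\alpha$. The ${\rm d}\bP_m$ are proportional to ${\rm d}g^2$.
\item Each of ${\rm d}c,{\rm d}B_1,{\rm d}D_1,{\rm d}C_1$ depends regularly on ${\rm d}g^2$, the ${\rm d}\bP_m$ and its predecessors in this list. Any other dependence within the list carries a factor $\nu$. There is no direct dependence on ${\rm d}\alpha$, because $\alpha$ is otherwise multiplied by $g^2$, $f_0$ or $\alpha$.
\item We have ${\rm d}\alpha={\rm d}f_0/\hat f_0$, where ${\rm d}f_0$ depends regularly on the variations in (1) and (2). This step loses one power of $\nu$.
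\item The variations ${\rm d}\hat B,{\rm d}z,{\rm d}\hat A,{\rm d}A_1$ do not enter (1)--(3). Each depends on itself and on later members of this list only with a factor $\nu$.
\end{enumerate}
Every closed cycle of dependences therefore gains at least one power of $\nu$, and $J^k\to0$ order by order in $\nu$. Consequently $\mathbf x_j$ is the limit of the iterates of $\mathcal F$, started from the solution truncated below order $\gamma^j$. Each iterate satisfies \eqref{bounds}, and so does the limit.

\end{document}
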